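\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{Hilbert cubes and subset sums in pure powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We improve two bounds of Dietmann, Elsholtz and Ruzsa.

1) They bound the dimension of a Hilbert cube of squareful numbers in $[1,N]$ by $O(\log N)$, which is sharp if generators may be repeated. For cubes of pure powers we obtain the power saving $O((\log N)^{0.587})$.

2) For subset sums in the pure powers we lower their bound $O((\log\log N)^2)$ to $(\log\log N)^{4/3+o(1)}$.

Both results are unconditional, and neither requires distinct generators.
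\end{abstract}

\section{Introduction}
\subsection{Aims}
Dietmann, Elsholtz and Ruzsa \cite{DER} and Croot, Mao and Yip \cite{CMY} recently studied the dimension $d$ of Hilbert cubes
\[
\HH(a_0;a_1,\dots,a_d)=a_0+\{0,a_1\}+\dots+\{0,a_d\}
\]
in multiplicatively defined sets. For the squareful numbers, congruence conditions give $d=O(\log N)$, and arithmetic progressions show that this is the correct order. The same bound has remained the best unconditional one for the much thinner set of pure powers.

Our aim is to go beyond it by keeping track of the exponents of the powers. This improves the bounds for general cubes and for subset sums, that is, cubes with $a_0=0$.

\subsection{Notation}
Let $\V=\{x^n:x\ge1,\ n\ge2\}$. Throughout, $N$ is large, $L=\log N$ and $\ell=\log\log N$. The generators $a_1,\dots,a_d$ are positive integers, and repetitions are allowed. If $a_0=0$, the empty sum is omitted from the cube. For a family $B$ of integers, $\Sigma(B)$ is its set of subset sums, including $0$. The letters $p,q$ denote primes, and $v_p$ is the $p$-adic valuation.

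For a finite non-empty set $X\subset\Z$ put
\[
\lambda_X(w)=|(X+w)\setminus X|/|X|.
\]
Then $\lambda_X(-w)=\lambda_X(w)$ and $\lambda_X(w+w')\le\lambda_X(w)+\lambda_X(w')$.

We call $\beta\in(0,1)$ \emph{admissible} if there are $x^{1-o(1)}$ primes $p\le x$ for which $p-1$ has no prime factor above $x^\beta$. By Baker and Harman \cite{BH}, $\beta=0.2961$ is admissible.

\subsection{Old and new tools}
We shall quote the following four results.

\begin{lemma}[Dietmann and Elsholtz \cite{DE}]\label{cube}
Let $k\ge3$. A Hilbert cube of dimension $d$ without a $k$-term arithmetic progression has at least $2(k/(k-1))^{d-1}-1$ elements.
\end{lemma}

\begin{lemma}\label{powersinAP}
A non-constant $k$-term arithmetic progression of positive integers contains $O(k^{3/4})$ squares, and $O(k/(\log k)^2)$ $q$-th powers, uniformly in $q\ge3$.
\end{lemma}

The first assertion is a weak form of the theorem of Bombieri, Granville and Pintz \cite{BGP}. The second holds because no three distinct positive $q$-th powers are in progression \cite{DM}, and a subset of $[1,k]$ without three-term progressions has $O(k/(\log k)^2)$ elements \cite{KM}.

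\begin{lemma}[Linnik's theorem, {\cite[Corollary 18.8]{IK}}]\label{linnik}
There is an absolute constant $c_0$ such that
$\sum_{p\le z,\ p\equiv1\ (q)}\log p\gg z/q^{3/2}$ for $z\ge q^{c_0}$.
\end{lemma}

\begin{lemma}[Yu, Yuan and Zhou {\cite[Theorem 1.3]{YYZ}}]\label{yyz}
If $\mathcal C/\Q$ is a smooth projective geometrically connected curve of genus $g\ge2$ with Jacobian $J$, then
\[
|\mathcal C(\Q)|\le10^{13}g^8\Bigl(1+\frac{3\log g}{g}\Bigr)^{\operatorname{rank}J(\Q)}.
\]
\end{lemma}

Two further tools are proved in Section 2. Gyarmati, S\'ark\"ozy and Stewart \cite{GSS} bounded sets all of whose pairwise sums are powers, and \cite{DE} has a version for five sets. Cubes with $a_0\ne0$ call for a version with two sets.

\begin{proposition}\label{sumsets}
There is an absolute constant $C$ such that $X+Y\subset\V\cap[1,N]$ implies $\min(|X|,|Y|)\le L^C$. Every Hilbert cube in $\V\cap[1,N]$ has at most $4L^{2C}$ elements.
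\end{proposition}

\begin{proposition}\label{curve}
Let $p,q\ge5$ be primes, and let $i_1,i_2,i_3,i_4$ be distinct integers in $[0,U)$. The number of $t\in\Q$ with
\[
\frac{t+i_1}{t+i_2}\in(\Q^\times)^q,\qquad \frac{t+i_3}{t+i_4}\in(\Q^\times)^p
\]
is at most $\exp(O(\log(pq)\log U))$, with an absolute implied constant.
\end{proposition}

\subsection{Main results: Hilbert cubes and subset sums in pure powers}
We first recall the known bounds for general cubes. Pure powers are squareful, so Theorem 1.4 of \cite{DER} gives $d\ll\log N$ for cubes in $\V\cap[1,N]$. This is also proved in \cite{CMY}, together with $d\ll\log N/\log\log N$ for distinct generators. A small power saving is obtained there when the generators are distinct and $a_0$ has a prime factor below $(\log N)^{1-c}$. Even for arithmetic progressions in $\V\cap[1,N]$, the best bound recorded in \cite{CMY} is $O(\log N)$.

\begin{theorem}[Hilbert cubes in pure powers]\label{general}
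Let $F(N)$ be the largest dimension of a Hilbert cube in $\V\cap[1,N]$. If $\beta$ is admissible, then
\[
F(N)\le(\log N)^{1/(2-\beta)+o(1)}.
\]
In particular, $F(N)\ll(\log N)^{0.587}$. The same bounds hold for the length of a non-constant arithmetic progression in $\V\cap[1,N]$.
\end{theorem}

For subset sums, Theorem 1.6 of \cite{DER} gives $d\ll\ell^2$ when the generators are distinct. With repetitions, the bound $d\ll\ell^4/(\log\ell)^2$ is in \cite{DE}, and $d\ll\ell^2/\log\ell$ is proved in \cite{CMY} under the $abc$ conjecture. The next theorem improves all three.

\begin{theorem}[Subset sums in pure powers]\label{homog}
Let $F_0(N)$ be the largest $d$ for which some $\HH(0;a_1,\dots,a_d)$ lies in $\V\cap[1,N]$. Then
\[
F_0(N)\le(\log\log N)^{4/3+o(1)}.
\]
\end{theorem}

Homogeneous progressions give $F_0(N)\gg\ell/\log\ell$ (see \cite[Lemma 4.8]{DE}). So the true exponent lies between $1$ and $4/3$.

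\subsection{The method and its limits}
In a long progression of pure powers, all terms are congruent modulo every small prime. If one exponent occurs often, a divided difference of the roots is divisible by too large a number. If many large exponents occur, the same happens to a difference of two products of roots. The second step uses primes with smooth $p-1$, as in the construction of Carmichael numbers \cite{AGP}.

For subset sums we replace the sunflower lemma used in \cite{DER} by a subcube that is almost invariant under each of its generators. This develops an idea of Schoen \cite{Sch} and of \cite{DE}. Valuations at small primes cut the subcube into slices with disjoint sets of exponents. A slice with few exponents then yields too many rational points on one curve. Counting points on curves in this way goes back to \cite{BGP}.

We do not reach the optimal statements. One would like the exponent $1$ in Theorem \ref{homog}; the loss comes from the hypothesis $T^2\ge96m$ in Lemma \ref{colour}. Under the $abc$ conjecture, $F(N)\ll\ell^3/\log\ell$ \cite{CMY}, whereas Theorem \ref{general} would give only the exponent $1/2$ even if every $\beta$ were admissible. Finally, we obtain nothing new for the full set of squareful numbers. There, for distinct generators, the gap between $(\log N)^{1/2}$ \cite{GSS} and $\log N/\log\log N$ \cite{CMY} remains.

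\section{Proofs of the tools}
\subsection{Proof of Proposition \ref{sumsets}}
We use a variant of Heath-Brown's square sieve \cite{HB}. We may assume $|X|=|Y|=n$. Each element of $\V\cap[1,N]$ is a $q$-th power for some prime $q\le2L$. Hence, for some such $q$, at least $n^2/(2L)$ pairs $(x,y)$ have a $q$-th power as their sum.

Put $z=L^c$ with $c=\max(8,2c_0)$. By Lemma \ref{linnik}, the number $r$ of primes $p\le z$ with $p\equiv1\pmod q$ is at least $z/L^2$. For each of them choose a character $\chi_p$ of order $q$ modulo $p$. A positive integer up to $N$ has at most $2L$ prime factors, so $\sum_p\chi_p(s)\ge r/2$ for every $q$-th power $s\le N$. Therefore
\begin{equation}\label{sieve}
\frac{n^2r^2}{8L}\le\sum_{x,y}\Bigl|\sum_p\chi_p(x+y)\Bigr|^2
\le rn^2+\sum_{p\ne p'}\Bigl|\sum_{x,y}\chi_p\overline{\chi}_{p'}(x+y)\Bigr|.
\end{equation}

For $p\ne p'$ the character $\chi=\chi_p\overline\chi_{p'}$ is primitive modulo $pp'$. By the evaluation of Gauss sums, the matrix $(\chi(x+y))_{x,y\bmod pp'}$ has operator norm $\sqrt{pp'}\le z$. Let $E_X(m)$ count the pairs $x,x'\in X$ with $x\equiv x'\pmod m$. The last inner sum in \eqref{sieve} is then at most $z(E_X(pp')+E_Y(pp'))/2$ in absolute value. Since $|x-x'|<N$, we have
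\[
\sum_{p\ne p'}E_X(pp')\le r^2n+4L^2n^2,
\]
and likewise for $Y$. Dividing \eqref{sieve} by $n^2r^2$ gives
\[
\frac1{8L}\le\frac1r+\frac zn+\frac{4zL^2}{r^2}\le\frac zn+O(L^{-2}).
\]
Thus $n\le16zL\le L^C$ with $C=c+2$.

Now consider a cube with $a_0>0$ and more than $L^C$ elements. Let $i$ be minimal with $|\Sigma(a_1,\dots,a_i)|>L^C$. This set has at most $2L^C$ elements, and the first assertion gives $|a_0+\Sigma(a_{i+1},\dots,a_d)|\le L^C$. So the cube has at most $2L^{2C}$ elements. If $a_0=0$, apply this to $\HH(a_1;a_2,\dots,a_d)$, which contains at least half as many elements as $\Sigma(a_1,\dots,a_d)$. \qed

\subsection{Proof of Proposition \ref{curve}}
By symmetry we may assume $q\le p$. Put
\[
f_s(x)=(i_s-i_2)x^q-(i_s-i_1)\qquad(s=3,4).
\]
If $x^q=(t+i_1)/(t+i_2)$, then $t+i_s=f_s(x)/(x^q-1)$. So distinct values of $t$ give distinct rational points on the smooth projective model $\mathcal C$ of
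\[
y^p=f_3(x)/f_4(x).
\]
The four displayed coefficients of $f_3,f_4$ are non-zero, and their determinant is $\pm(i_1-i_2)(i_3-i_4)$. Hence $f_3f_4$ has $2q$ distinct roots, and this remains true modulo each prime outside the set $\mathcal S$ of prime divisors of $pq\prod_{s<s'}(i_s-i_{s'})$. Thus $\mathcal C$ has good reduction outside $\mathcal S$, and $|\mathcal S|\ll\log U$.

The map $x$ has degree $p$. It is totally ramified at a set $\Omega$ of $2q$ points and unramified elsewhere, so the genus is $g=(p-1)(q-1)$. By Lemma \ref{yyz} we have $|\mathcal C(\Q)|\le10^{13}g^{8+3\operatorname{rank}J(\Q)/g}$. It therefore suffices to prove
\begin{equation}\label{rank}
\operatorname{rank}J(\Q)\ll g\log U.
\end{equation}

We follow the descent of Poonen and Schaefer \cite{PS}. Let $\zeta$ be a primitive $p$-th root of unity and $E=\Q(\zeta)$. The automorphism $y\mapsto\zeta y$ makes $\Z[\zeta]$ act on $J$. Put $\phi=1-\zeta$. The group $\operatorname{Gal}(E/\Q)$ acts semilinearly on the $\Q(\zeta)$-vector space $J(E)\otimes\Q$, so Galois descent gives
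\[
\operatorname{rank}J(\Q)=\operatorname{rank}_{\Z[\zeta]}J(E)\le\dim_{\F_p}J(E)/\phi J(E)\le\dim_{\F_p}H^1(G,J[\phi]).
\]
Here $G$ is the Galois group of the maximal extension of $E$ unramified outside $\mathcal S$ and infinity.

Let $M=\F_p^\Omega$, and let $M_0$ be the submodule of vectors with sum zero. Viewing vectors as divisors gives a map $M_0\to J[\phi]$. A function whose divisor is supported on $\Omega$ is an eigenvector for $\zeta$, and so has the form $y^jh(x)$. Hence the kernel is the line spanned by the divisor of $y$. As $\phi^{p-1}$ is $p$ times a unit, $|J[\phi]|=p^{2g/(p-1)}=p^{2q-2}$, and the map is onto. We obtain exact sequences of $G$-modules
\[
0\to\F_p\to M_0\to J[\phi]\to0,\qquad 0\to M_0\to M\to\F_p\to0.
\]
Consequently
\begin{equation}\label{coh}
\dim H^1(G,J[\phi])\le\dim H^1(G,M)+\dim H^2(G,\F_p)+1.
\end{equation}

By Shapiro's lemma, $H^1(G,M)=\bigoplus_FH^1(G_F,\F_p)$. Here $F$ runs over the field factors of $E[x]/(f_3f_4)$, and $G_F\subset G$ is the corresponding subgroup. Let $F$ be one of these fields or $E$ itself, and put $n=[F:\Q]\le p^2$. Since $\zeta\in F$, Kummer theory and class field theory \cite[VIII.3]{NSW} give
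\[
\dim H^i(G_F,\F_p)\le n(|\mathcal S|+1)+\frac{\log h_F}{\log p}\qquad(i=1,2),
\]
where $h_F$ is the class number. If $d_F$ is the discriminant, Minkowski's bound gives $h_F\le|d_F|\zeta_F(2)\le2^n|d_F|$. The bound $e-1+v(e)$ for the exponent of the different \cite[III.6]{Se} gives
\[
\log|d_F|\le n\sum_{r\in\mathcal S}\log(rn)\ll n\log p\log U.
\]
So each of these cohomology groups has dimension $O(n\log U)$. The degrees of the field factors add up to $2q(p-1)\le3g$. Now \eqref{rank} follows from \eqref{coh}. \qed

\section{Hilbert cubes in pure powers, proof of Theorem \ref{general}}
By Lemma \ref{cube} and Proposition \ref{sumsets}, if $\V\cap[1,N]$ has no progression of length $k$, then $F(N)\ll k\ell$. It is thus enough to treat progressions. Suppose that $b\ge1$ and
\[
a+ib\in\V\cap[1,N]\quad(0\le i<2k),\qquad k\ge L^{1/(2-\beta)}.
\]
We must show that $k^{2-\beta-o(1)}\le L$.

\begin{lemma}\label{coprime}
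Every prime $p\le k$ divides $b$ and does not divide $a$. The terms with $1\le i\le k$ are pairwise coprime.
\end{lemma}
\begin{proof}
Suppose that a prime $p$ divides both $a$ and $b$, and put $v=\min(v_p(a),v_p(b))$. Of two consecutive terms, at least one has valuation exactly $v$. So at least $k$ terms are $q$-th powers with $q\mid v$. As $1\le v\le2L$, there are $O(\log k)$ such primes $q$. Lemma \ref{powersinAP} gives $k\ll k^{3/4}+k/\log k$, which is absurd. Hence $\gcd(a,b)=1$.

If $p\le k$ and $p\nmid b$, then two terms with difference $pb$ are divisible by $p$. Both are then divisible by $p^2$, which is impossible. This proves the first assertion. A common prime factor of two terms divides the difference of their indices, which proves the second.
\end{proof}

For $1\le i\le k$ write $a+ib=x_i^{q_i}$ with $x_i\ge2$ and $q_i$ prime.

\begin{lemma}\label{sameexp}
Each odd prime $q$ occurs at most $1+8L/(qk)$ times among the $q_i$.
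\end{lemma}
\begin{proof}
Otherwise it occurs at indices $i_0<\dots<i_j$ with $j=\lfloor8L/(qk)\rfloor+1$. Since $L\le k^{2-\beta}$, we have $j\le k/(10\log k)$. Consider the divided difference
\[
\delta=\sum_{s=0}^j\frac{x_{i_s}}{\prod_{s'\ne s}(i_s-i_{s'})}.
\]
The $j$-th derivative of $(a+tb)^{1/q}$ has no zero for $t\ge0$, so $\delta\ne0$.

Let $M$ be the product of the primes $p\le k$ with $p\not\equiv0,1\pmod q$. Then $\log M\ge k/3$. This follows from the Siegel--Walfisz theorem if $q\le(\log k)^2$. For larger $q$, it follows from the prime number theorem, because at most $k/q+1$ primes are omitted.

For $p\mid M$, the $q$-th power map is a bijection on the $p$-adic units. If $\alpha$ is the $q$-th root of $a$ there, then
\[
x_{i_s}=\alpha\sum_{t\ge0}\binom{1/q}{t}\Bigl(\frac ba\Bigr)^ti_s^{\,t}.
\]
The binomial coefficients are $p$-adic integers, and $p\mid b$. The divided difference of $i\mapsto i^t$ vanishes for $t<j$ and is an integer for $t\ge j$. Hence $v_p(\delta)\ge j$.

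It follows that $\delta\prod_{s<s'}(i_{s'}-i_s)$ is a non-zero integer divisible by $M^j$. Its absolute value is at most $(j+1)N^{1/q}k^{j(j+1)/2}\le N^{1/q}k^{2j^2}$. Thus
\[
jk/3\le L/q+2j^2\log k\le L/q+jk/5.
\]
This gives $j<8L/(qk)$, contrary to the choice of $j$.
\end{proof}

By Lemmas \ref{powersinAP} and \ref{sameexp}, the number of $i$ with $q_i\le k$ is at most
\[
O(k^{3/4})+\pi(k)+O\Bigl(\frac Lk\log k\Bigr)=o(k).
\]
So at least $k/2$ indices have $q_i>k$, and hence $x_i\le N^{1/k}$.

Let $Q$ be the product of the primes $p\le k$ for which $p-1$ has no prime factor above $k^\beta$. Let $\Lambda$ be the least common multiple of these numbers $p-1$. Then
\[
\log Q\ge k^{1-o(1)},\qquad\log\Lambda\le\pi(k^\beta)\log k\ll_\beta k^\beta.
\]
If $q_i>k$, then $q_i$ is invertible modulo $\Lambda$. Since $x_i^{q_i}\equiv a\pmod Q$, the class of $x_i$ lies in the subgroup of $(\Z/Q\Z)^\times$ generated by $a$. This subgroup has order at most $\Lambda$.

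Choose $n=\lfloor\log_2\Lambda\rfloor+1\ll_\beta k^\beta$ such indices. Two of the $2^n$ subset products of the corresponding $x_i$ are congruent modulo $Q$. By Lemma \ref{coprime} they are different integers, and both are at most $N^{n/k}$. Therefore
\[
k^{1-o(1)}\le\log Q\le nL/k\ll_\beta Lk^{\beta-1},
\]
as required. The numerical bound follows from $1/(2-0.2961)<0.587$. \qed

\section{Subset sums in pure powers, proof of Theorem \ref{homog}}
\subsection{Two combinatorial lemmata}

\begin{lemma}\label{invariant}
Let $A$ be a family of $d\ge1$ positive integers, and put
\[
\theta=\frac{d}{2\log(1+\log|\Sigma(A)|)}.
\]
There is a non-empty subfamily $B$ such that $S=\Sigma(B)$ satisfies
\[
\lambda_S(b)\le\frac{1+\log|S|}{\theta}\qquad\text{for all }b\in B.
\]
\end{lemma}
\begin{proof}
Write $R(B)=1+\log|\Sigma(B)|$, and choose $B$ to maximise $|B|-\theta\log R(B)$. The maximum is at least $d/2$, so $B$ is non-empty. Let $B'$ arise from $B$ by removing one generator $b$. By maximality, $R(B')\ge e^{-1/\theta}R(B)$, so $R(B)-R(B')\le R(B)/\theta$. Hence $|\Sigma(B')|\ge(1-R(B)/\theta)|S|$. The claim follows because $\Sigma(B')\subset S\cap(S-b)$.
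\end{proof}

\begin{lemma}\label{colour}
Let a finite non-empty set $X\subset\Z$ be coloured with $m$ colours. Suppose that a finite set $D\subset\Z$ and a positive integer $T$ satisfy
\[
|D|\ge8m,\qquad T^2\ge96m,\qquad\frac1{|D|}\sum_{\gamma\in D}\lambda_X(\gamma)\le\frac1{8T}.
\]
Then there are an integer $\delta\ne0$, distinct integers $i_1,\dots,i_4\in[0,2T)$ and two colours, possibly equal, with the following property. For at least $|X|/(512m^3T^4)$ integers $c$, all four points $c+i_s\delta$ lie in $X$, the first two have the first colour, and the last two have the second colour.
\end{lemma}
\begin{proof}
Fix $1\le h\le T$. At least $|D||X|/2$ pairs $(x,\gamma)\in X\times D$ have $x+h\gamma\in X$. Classify them by $x$ and by the colour of $x+h\gamma$. By Cauchy's inequality, the number of triples $(x,\gamma,\gamma')$ with $\gamma\ne\gamma'$, such that $x+h\gamma$ and $x+h\gamma'$ are points of $X$ of equal colour, is at least
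\[
\frac{|D|^2|X|}{4m}-|D||X|\ge\frac{|D|^2|X|}{8m}.
\]

A \emph{segment} is a triple $(c,\gamma,\gamma')\in\Z\times D\times D$ with $\gamma\ne\gamma'$. Its points are $c+i\delta$ for $0\le i<2T$, where $\delta=\gamma'-\gamma$. A \emph{match} on a segment is a pair of its points that lie in $X$ and have equal colour. Each triple counted above gives, for each $0\le i<T$, a match in positions $i,i+h$ on the segment with $c=x+h\gamma-i\delta$. Summing over $h$ and $i$, we find at least $T^2|D|^2|X|/(8m)$ matches in total.

The number of segments meeting $X$ is at most
\[
\sum_{\gamma\ne\gamma'}|X|\bigl(1+2T\lambda_X(\gamma'-\gamma)\bigr)\le2|D|^2|X|.
\]
So segments with at most three matches account for at most $6|D|^2|X|\le T^2|D|^2|X|/(16m)$ matches. No segment has more than $2T^2$ matches. Hence at least $|D|^2|X|/(32m)$ segments have four or more.

The matches on a segment form a disjoint union of complete graphs. If there are at least four, then two of them are disjoint. It remains to apply the pigeonhole principle to $(\gamma,\gamma')$, the four positions and the two colours.
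\end{proof}

\subsection{Slices with disjoint sets of exponents}
Fix $0<\varepsilon<1/4$, and fix an integer $k\ge200$ with
\begin{equation}\label{kchoice}
(1+3\varepsilon)k>k+4.
\end{equation}
Implied constants may now depend on $\varepsilon$ and $k$. Suppose that $d=\lceil\ell^{4/3+2\varepsilon}\rceil$ and $\HH(0;a_1,\dots,a_d)\subset\V\cap[1,N]$. It suffices to reach a contradiction for large $N$.

Take $\theta$, $B$ and $S$ from Lemma \ref{invariant}, and put $R=1+\log|S|$ and $K=\theta/R$. Proposition \ref{sumsets} gives $R\ll\ell$ and $\theta\gg d/\log\ell$. Hence
\begin{equation}\label{KR}
KR\ge\ell^{4/3},\qquad\ell^{1/3+\varepsilon}\le K\le\ell^2.
\end{equation}
Say that $w$ has \emph{length at most $n$} if it is a sum of at most $n$ terms $\pm b$ with $b\in B$, repetitions allowed. In that case $\lambda_S(w)\le n/K$.

Let $g=\gcd(B)$ and $z=K^{1/(k+4)}$, and let $P$ be the set of primes in $(z,2z]$. Note that $|P|\le z$ and $z^6\le\ell^{1/17}$. For each $k$-element set $I\subset P$, define the \emph{slice} $S_I$ to consist of the non-zero $s\in S$ with
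\[
v_p(s/g)=1\quad(p\in I),\qquad v_p(s/g)=0\quad(p\in P\setminus I).
\]
The number of slices is $\nu=\binom{|P|}{k}\gg(z/\log z)^k$.

\begin{lemma}\label{slicesize}
Every slice satisfies $|S_I|\ge\frac12(2z)^{-k}|S|$.
\end{lemma}
\begin{proof}
For each $p\in P$ choose $b_p\in B$ with $p\nmid b_p/g$. Consider the sums $u=\sum_{p\in P}c_pb_p$ with $0\le c_p\le|P|$. A given $p\in P$ divides $u/g$ for at most a proportion $1/(|P|+1)$ of the choices. So some $u$ of length at most $z^2$ has $u/g$ coprime to all $p\in P$.

Let $M$ be composed of primes from $P$, and let $\mu(\rho)$ be the proportion of $s\in S$ with $s/g\equiv\rho\pmod M$. Then
\[
\sum_{\rho\bmod M}|\mu(\rho+u/g)-\mu(\rho)|\le2\lambda_S(u)\le2z^{-k-2}.
\]
Since $u/g$ generates $\Z/M\Z$, it follows that $|\mu(\rho)-1/M|\le2z^{-k-2}$ for all $\rho$.

Put $m_I=\prod_{p\in I}p\le(2z)^k$. An element $s\in S$ lies in $S_I$ exactly when $m_I\mid s/g$ and $pm_I\nmid s/g$ for all $p\in P$. Therefore
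\[
\frac{|S_I|}{|S|}\ge\frac1{m_I}\Bigl(1-\sum_{p\in P}\frac1p\Bigr)-2(|P|+1)z^{-k-2}\ge\frac1{2m_I}.\qedhere
\]
\end{proof}

Colour each non-zero $s\in S$ by a prime $q$ for which $s$ is a $q$-th power. Let $E_I$ be the set of colours used on $S_I$. If $q\in E_I$, then $q\mid v_p(g)+1$ for $p\in I$, while $q\mid v_p(g)$ for $p\in P\setminus I$. So $q$ determines $I$, and the sets $E_I$ are pairwise disjoint. Moreover, all their elements divide $\prod_{p\in P}(v_p(g)+1)\le L^z$. Thus
\[
\sum_I\sum_{q\in E_I}\log q\le z\ell.
\]
By the lower bound for $\nu$, at least three quarters of the slices satisfy
\begin{equation}\label{few}
\sum_{q\in E_I}\log q\le Y:=\ell z^{2-k}.
\end{equation}
As the slices are non-empty, $Y\ge\log2$. Hence $K\ll KY=\ell z^6$, and \eqref{KR} gives $R\ge\ell^{1/4}$.

\subsection{Completion of the proof}
We next find directions that respect the slices. Let $B_0$ be a maximal subfamily of $B$ whose subset sums are all distinct. Every member of $B$ is a combination of $B_0$ with coefficients $0,\pm1$. So $|S|\le(2d+1)^{|B_0|}$, and $|B_0|\gg\ell^{1/4}/\log\ell$.

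In particular, we can select $n=\lceil z^2\rceil$ members of $B_0$. Put $W=\prod_{p\in P}p^2\le(2z)^{2z}$. Of the $2^n$ subset sums of the selected members, at least $2^n/W\ge\ell^2$ lie in one class modulo $gW$. Subtracting one of them from all of them gives a set $D\subset gW\Z$ with $|D|\ge\ell^2$, whose elements have length at most $n$.

Translation by $\gamma\in D$ preserves the conditions defining the slices. So the sets $(S_I+\gamma)\setminus S_I$ are disjoint subsets of $(S+\gamma)\setminus S$. By Lemma \ref{slicesize},
\[
\frac1\nu\sum_I\lambda_{S_I}(\gamma)\le\frac{2(2z)^k}{\nu}\cdot\frac nK\ll(\log z)^kz^{-k-2}.
\]
Put $T=\lfloor z^{k+1}\rfloor$. Then at least three quarters of the slices satisfy
\begin{equation}\label{inv}
\frac1{|D|}\sum_{\gamma\in D}\lambda_{S_I}(\gamma)\le\frac1{8T}.
\end{equation}
At most two slices use one of the colours $2$ and $3$. We can therefore choose a slice $X=S_I$ that uses neither, and that satisfies \eqref{few} and \eqref{inv}.

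The number $m$ of colours on $X$ satisfies $1\le m\le Y\le\ell$, so $|D|\ge8m$. By \eqref{kchoice} and \eqref{KR},
\[
\frac{T^2}{m}\gg\frac{z^{3k}}{\ell}=\frac{K^{3k/(k+4)}}{\ell}\longrightarrow\infty.
\]
Thus Lemma \ref{colour} applies. Let $q$ and $p$ be the two colours that it provides. Each of its integers $c$ gives a different rational number $t=c/\delta$ counted in Proposition \ref{curve}, with $U=2T$. By \eqref{few} we have $\log(pq)\le2Y$, and $T\le\ell^2$. Hence
\[
|S|\le2(2z)^k\cdot512m^3T^4\exp(O(Y\log\ell)),
\]
that is, $R\ll Y\log\ell$. Finally,
\[
KR\ll KY\log\ell=\ell z^6\log\ell\le\ell^{1+1/17}\log\ell.
\]
This contradicts \eqref{KR}, and Theorem \ref{homog} follows. \qed

\end{document}
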